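\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{preview}[1]
  {\par\medskip\noindent\textbf{#1, preview.}\ \itshape}{\par\medskip}

\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Ext}{Ext}

\title{Direct summands of $A$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill's $A$-groups form a class of abelian $p$-groups that is classified by cardinal invariants and contains the totally projective groups and Warfield's $S$-groups. We prove that every direct summand of an $A$-group is an $A$-group. This follows from an intrinsic characterisation. To a reduced $p$-group we attach a valuated group, called a \emph{hull}, by adjoining limits for all height topologies of uncountable cofinality at once. Hulls involve choices, but whether a hull satisfies Hill's third axiom of countability does not depend on them. The $A$-groups are the groups for which this axiom holds and the groups of adjoined limits are simply presented.

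We deduce that the $A$-groups are exactly the projective objects for a natural class of epimorphisms of reduced $p$-groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Much of the structure theory of abelian $p$-groups is a search for classes that can be classified by cardinal invariants. Ulm's theorem does this for countable groups. Hill extended it to Nunke's \emph{totally projective} groups \cite{Nunke}, and Crawley and Hales \cite{CH} extended it to the reduced simply presented groups, which turned out to be the same class (see \cite[Chapter XII]{Fuchs}). These groups have two further descriptions. They are the reduced groups that satisfy Hill's third axiom of countability, or \emph{Axiom 3}, which says that the group can be built in small steps from nice subgroups. They are also the reduced groups that are projective for balanced exact sequences. The last description makes it clear that the class is closed under direct summands.

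Larger classes were found among the isotype subgroups of totally projective groups, with new invariants attached to the limit ordinals $\mu$ of uncountable cofinality. First came the $S$-groups of Warfield \cite{Warfield} and the $N$-groups of Hill \cite{HillN}. In \cite{HillA} Hill classified the \emph{$A$-groups}, which include both. An $A$-group is a direct sum, over varying $\mu$, of \emph{$\mu$-elementary} groups. These are suitably embedded subgroups $H_\mu$ of totally projective groups $G_\mu$ of length at most $\mu$, such that $G_\mu/H_\mu$ is simply presented (Definition \ref{def:A}). Hill and Megibben \cite{HM} then studied general isotype subgroups by means of a valuation on the quotient.

The definition of an $A$-group asks for a direct decomposition, and a summand does not visibly inherit one. For $S$-groups, closure under summands is a theorem of Stanton, with another proof by Hunter and Walker \cite{HW}. See also Wick \cite{Wick} for a description in terms of relative projectivity. For $A$-groups the summand problem has, to our knowledge, remained open since the class was introduced in 1985. We solve it in this paper.

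The difficulty is that an idempotent endomorphism of $\bigoplus_\mu H_\mu$ may mix infinitely many of the pieces, and there is no reason for it to extend to $\bigoplus_\mu G_\mu$. We do not try to extend it. We replace $\bigoplus_\mu G_\mu$ by an object that can be formed for any reduced group, and we show that the relevant property of this object is independent of the choices made in forming it. We are then free to make these choices separately on the two summands.

\textbf{Main results.} Our principal result is the following.
\begin{preview}{Corollary \ref{cor:summands}}
Every direct summand of an $A$-group is an $A$-group.
\end{preview}
For a reduced $p$-group $X$ and a limit ordinal $\mu$ of uncountable cofinality, let $E_\mu(X)$ be the cokernel of $X \to \varprojlim_{\alpha<\mu} X/p^\alpha X$. A \emph{hull} of $X$ is a valuated extension of $X$, with quotient $\bigoplus_\mu E_\mu(X)$, in which all elements of these inverse limits are realised (Definition \ref{def:hull}). It is natural to work with \emph{generalised $A$-groups}, where no condition is placed on $p^\mu(G_\mu/H_\mu)$.
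\begin{preview}{Theorem \ref{thm:main}}
The following are equivalent for a reduced $p$-group $X$.
\begin{enumerate}
\item The group $X$ is a generalised $A$-group.
\item Some hull of $X$ satisfies Axiom 3.
\item Every hull of $X$ satisfies Axiom 3.
\end{enumerate}
Moreover, $X$ is an $A$-group if and only if these conditions hold and every $E_\mu(X)$ is simply presented.
\end{preview}
This is the counterpart for $A$-groups of the Axiom 3 description of totally projective groups. The projective description has a counterpart too. Call a balanced epimorphism $B \to C$ \emph{$A$-balanced} if, for all $\mu$, homomorphisms from simply presented groups lift along $E_\mu(B) \to E_\mu(C)$.
\begin{preview}{Theorem \ref{thm:projective}}
Every reduced $p$-group is an $A$-balanced image of an $A$-group. A reduced $p$-group is an $A$-group if and only if it is projective for the $A$-balanced epimorphisms.
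\end{preview}
All results are theorems of ZFC. We use the classical theory of totally projective groups (Fact \ref{fact:tp}), but no earlier results about $A$-groups.

\textbf{Overview.} Section \ref{sec:prelim} contains background on valuated groups and on totally projective groups. Hulls are introduced in Section \ref{sec:hulls}. Section \ref{sec:main} opens with the characterisation and its corollaries, and then treats the implications one at a time. The central step is Proposition \ref{prop:independent}. Relative projectivity is the subject of Section \ref{sec:projective}.

\section{Preliminaries}
\label{sec:prelim}
We fix a prime $p$, and \emph{group} means abelian $p$-group. The class of limit ordinals of uncountable cofinality is denoted by $\Lambda$, and $\mu$ always denotes a member of $\Lambda$. A chain of subgroups is \emph{smooth} if it is well-ordered and we take unions at limits. We write $p^\alpha G[p]$ for $(p^\alpha G)[p]$. The \emph{Ulm invariant} $u_\alpha(G)$ is the dimension of
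\[
U_\alpha(G) = p^\alpha G[p]/p^{\alpha+1}G[p].
\]

\subsection{Valuated groups}
We only need the basic language of \cite{RW}.
\begin{definition}
A \emph{valuated group} is a group $P$ with a descending chain of subgroups $P(\alpha)$, indexed by the ordinals, such that $P(0) = P$, $pP(\alpha) \subseteq P(\alpha+1)$, $P(\lambda) = \bigcap_{\alpha<\lambda} P(\alpha)$ for limit $\lambda$, and $P(\alpha) = 0$ for large $\alpha$. The \emph{value} $|x|$ of $x \neq 0$ is the largest $\alpha$ with $x \in P(\alpha)$, and $|0| = \infty$. A \emph{morphism} $f\colon P \to Q$ is a homomorphism with $f(P(\alpha)) \subseteq Q(\alpha)$ for all $\alpha$.
\end{definition}
A reduced group $G$ is valuated by $G(\alpha) = p^\alpha G$. We use the same convention for morphisms into groups that are not reduced. Subgroups of valuated groups carry the induced valuation, and direct sums are valuated componentwise.
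\begin{definition}
Let $N$ be a subgroup of a valuated group $P$. An element $x \notin N$ is \emph{proper} over $N$ if it has maximal value in $x+N$. We call $N$ \emph{nice} if each of its cosets has an element of maximal value. A \emph{nice composition series} is a smooth chain of nice subgroups from $0$ to $P$ with factors of order $p$. If there is one then we say that $P$ satisfies \emph{Axiom 3}.
\end{definition}
A finite extension of a nice subgroup is nice. So for Axiom 3 it is enough to find a smooth chain of nice subgroups from $0$ to $P$ with countable factors. If $x$ is proper over $N$ then
\begin{equation}
\label{eq:proper}
|z+kx| = \min(|z|,|x|) \qquad (z \in N,\ p \nmid k).
\end{equation}
Suppose also that $px \in N$ and that $f\colon N \to Q$ is a morphism. Then by \eqref{eq:proper} any $x' \in Q(|x|)$ with $px' = f(px)$ extends $f$ to a morphism on $N+\langle x \rangle$, by $x \mapsto x'$. To construct a morphism \emph{along a series} means to repeat this step, taking unions at limits.

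Items (i) and (ii) below are Hill's argument from \cite{Hill3}, in the valuated setting.
\begin{lemma}
\label{lem:hill}
Let $(N_i)_{i \leq \delta}$ be a nice composition series of $P$, and choose $x_i \in N_{i+1}$ proper over $N_i$.
\begin{enumerate}
\item Every $x \in P$ is uniquely a finite sum $\sum k_i x_i$ with $0 \leq k_i < p$, and $|x| = \min\{|x_i| : k_i \neq 0\}$.
\item Call $S \subseteq \delta$ \emph{closed} if for $i \in S$ the expression of $px_i$ only uses indices in $S$. The subgroups $\langle x_i : i \in S \rangle$, for closed $S$, form a family $\N(P)$ of nice subgroups. It is closed under arbitrary sums, and every element of $P$ lies in a finite member.
\item If $(y_\alpha)_{\alpha<\mu}$ satisfies $y_\beta - y_\alpha \in P(\alpha)$ for $\alpha \leq \beta < \mu$, then there is $y \in P$ with $y - y_\alpha \in P(\alpha)$ for all $\alpha<\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
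Item (i) follows from \eqref{eq:proper} by induction.

For (ii), let $S$ be closed and $N = \langle x_i : i \in S \rangle$. Induction on the largest index shows that $N$ consists of the elements whose expression only uses indices in $S$. Every coset of $N$ contains an element whose expression avoids $S$, and by (i) this element has maximal value in the coset. Unions of closed sets are closed, and by induction every index lies in a finite closed set.

For (iii), define the \emph{$\alpha$-truncation} of $x$ by deleting from its expression the terms with $|x_i| \geq \alpha$. It is congruent to $x$ modulo $P(\alpha)$. Two distinct $\alpha$-truncations are not congruent modulo $P(\alpha)$, by \eqref{eq:proper} applied at the largest index where they differ. So the $\alpha$-truncation of $y_\alpha$ can only gain terms as $\alpha$ increases. As $\mu$ has uncountable cofinality it is eventually constant, and we let $y$ be its eventual value.
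\end{proof}

\begin{lemma}
\label{lem:closure}
\leavevmode
\begin{enumerate}
\item Axiom 3 is preserved by direct sums of valuated groups.
\item If a direct sum $Q \oplus Q'$ of valuated groups satisfies Axiom 3 then so does $Q$.
\item Suppose that $P$ and $W$ satisfy Axiom 3 and that $\psi\colon P \to W$ is a morphism with $\psi(P(\alpha)) = W(\alpha)$ for all $\alpha$. Then $\ker\psi$ satisfies Axiom 3.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), concatenate the series.

For (ii), let $e$ be the projection of $P = Q \oplus Q'$ onto $Q$. Closing off in $\omega$ steps, we see that every element lies in a countable $e$-invariant member of $\N(P)$. Taking partial sums of these gives a smooth chain from $0$ to $P$, with countable factors, of $e$-invariant nice subgroups $N$. Each $eN$ is nice in $Q$, since $|x+ez| \geq |x+z|$ for $x \in Q$ and $z \in N$. So the groups $eN$ form the required chain.

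For (iii), let $(w_j)$ be elements of $W$ as in Lemma \ref{lem:hill} and choose $s_j \in P(|w_j|)$ with $\psi(s_j) = w_j$. Call $N \in \N(P)$ \emph{good} if there is a closed set $S$ such that $\psi(N) = \langle w_j : j \in S \rangle$ and $s_j \in N$ for $j \in S$. Sums of good subgroups are good and, closing off again, every element lies in a countable good subgroup. So it suffices to show that $N \cap \ker\psi$ is nice in $\ker\psi$ for good $N$. Let $x \in \ker\psi$ and let $z \in N$ maximise $|x+z|$. Then $\psi(z) = \psi(x+z)$ has value at least $|x+z|$. By goodness and Lemma \ref{lem:hill}(i) there is $z' \in N$ with $\psi(z') = \psi(z)$ and $|z'| \geq |x+z|$. So $z-z' \in N \cap \ker\psi$ and $|x+(z-z')| \geq |x+z|$.
\end{proof}

\subsection{Totally projective groups and \texorpdfstring{$A$}{A}-groups}
Totally projective groups are reduced by convention. By a \emph{simply presented} group we mean the direct sum of a totally projective group and a divisible group.
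\begin{fact}[{\cite[\S\S81--83]{Fuchs}}]
\label{fact:tp}
\leavevmode
\begin{enumerate}
\item A reduced group is totally projective if and only if it has a nice composition series. The class is closed under direct sums and direct summands.
\item For any ordinal $\alpha$, a reduced group $G$ is totally projective if and only if both $p^\alpha G$ and $G/p^\alpha G$ are.
\item The generalised Pr\"ufer group $\Pi_\alpha$ is totally projective of length $\alpha$. The group $p^\alpha \Pi_{\alpha+n}$ is cyclic of order $p^n$, we have $\Pi_{\alpha+1}/p^\alpha\Pi_{\alpha+1} \cong \Pi_\alpha$, and $\Pi_\lambda = \bigoplus_{\alpha<\lambda}\Pi_\alpha$ for limit $\lambda$.
\item Let $(u_\alpha)$ be cardinals that vanish for large $\alpha$ and satisfy
\[
\sum_{\beta \geq \alpha+\omega} u_\beta \leq \sum_{n<\omega} u_{\alpha+n} \qquad \text{for all } \alpha.
\]
Then there is a totally projective group with Ulm invariants $(u_\alpha)$. Its length is $\sup\{\alpha+1 : u_\alpha \neq 0\}$.
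\end{enumerate}
\end{fact}
Splitting off divisible parts, we see that summands of simply presented groups are simply presented. We also see that $V$ is simply presented if and only if $V/p^\mu V$ is totally projective and $p^\mu V$ is simply presented.

\begin{definition}
\label{def:A}
Let $G$ be totally projective of length at most $\mu$. Let $H$ be an isotype subgroup, so $H \cap p^\alpha G = p^\alpha H$ for all $\alpha$. Write $V = G/H$ and suppose that
\[
p^\alpha V = (p^\alpha G + H)/H \qquad \text{for all } \alpha<\mu.
\]
If $V$ is simply presented then $H$ is a \emph{$\mu$-elementary $A$-group}. An \emph{$A$-group} is a direct sum of such groups, for varying $\mu \in \Lambda$ \cite{HillA}.

If we only ask that $V/p^\mu V$ is totally projective then we call $H$ a \emph{generalised $\mu$-elementary group}. A direct sum of such groups, for varying $\mu \in \Lambda$, is a \emph{generalised $A$-group}.
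\end{definition}
Taking $H = G$ shows that totally projective groups are $A$-groups. The next lemma is standard, and will be our source of elementary groups.
\begin{lemma}
\label{lem:socle}
Let $\lambda$ be a limit ordinal. Let $\varphi\colon G \to V$ be a homomorphism, with kernel $H$, such that
\begin{equation}
\label{eq:socle}
\varphi(p^\alpha G[p]) = p^\alpha V[p] \qquad \text{for all } \alpha<\lambda.
\end{equation}
Then for all $\alpha<\lambda$ we have $\varphi(p^\alpha G) = p^\alpha V$ and $H \cap p^\alpha G = p^\alpha H$, and the sequence $0 \to U_\alpha(H) \to U_\alpha(G) \to U_\alpha(V) \to 0$ is exact.
\end{lemma}
\begin{proof}
We show that $y \in p^\alpha V$ lies in $\varphi(p^\alpha G)$ by induction on its order, for all $\alpha<\lambda$ at once. By induction $py = \varphi(pg)$ for some $g \in p^\alpha G$, and \eqref{eq:socle} applies to $y-\varphi(g)$.

The second claim is proved by induction on $\alpha$, where limit stages are trivial. If $g \in p^\alpha G$ and $pg \in H$, choose $g' \in p^\alpha G[p]$ with $\varphi(g') = \varphi(g)$. Then $g-g' \in H \cap p^\alpha G = p^\alpha H$, so $pg = p(g-g') \in p^{\alpha+1}H$.

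Now $0 \to p^\alpha H[p] \to p^\alpha G[p] \to p^\alpha V[p] \to 0$ is exact for all $\alpha<\lambda$, which gives the last claim.
\end{proof}
A homomorphism that satisfies \eqref{eq:socle} for every $\lambda$ is a \emph{balanced epimorphism}.
\begin{lemma}
\label{lem:maps}
Let $P$ satisfy Axiom 3 and let $V$ be any group.
\begin{enumerate}
\item If $t \in P[p]$ has value $\sigma \neq \infty$ and $y \in p^\sigma V[p]$, then some morphism $P \to V$ sends $t$ to $y$.
\item For every limit ordinal $\lambda$ there are a totally projective group $G$ of length at most $\lambda$ and $\varphi\colon G \to V$ satisfying \eqref{eq:socle}. In particular, every reduced group is a balanced image of a totally projective group.
\item Every morphism $f\colon P \to V$ lifts along every balanced epimorphism $\beta\colon B \to V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), add $\langle t \rangle$ to each term of a nice composition series and extend $t \mapsto y$ along the resulting series.

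For (ii), take one copy of $\Pi_{\alpha+1}$ for each $\alpha<\lambda$ and $y \in p^\alpha V[p]$, and apply (i).

For (iii) we construct a lift $g$ along a series. Let the next proper element $x$ have value $\alpha$, and choose $b \in p^\alpha B$ with $\beta(b) = f(x)$. Then $g(px)-pb \in \ker\beta \cap p^{\alpha+1}B$, so it equals $pa$ for some $a \in p^\alpha\ker\beta$ by Lemma \ref{lem:socle}. Set $g(x) = b+a$.
\end{proof}

\section{Hulls}
\label{sec:hulls}
For a reduced group $X$ we write
\[
L_\mu(X) = \varprojlim_{\alpha<\mu} X/p^\alpha X, \qquad E_\mu(X) = \operatorname{coker}(X \to L_\mu(X)).
\]
Both are additive functors of $X$, and the map $X \to L_\mu(X)$ has kernel $p^\mu X$. The orders of the components of an element of $L_\mu(X)$ are non-decreasing in $\alpha$, hence bounded. So $L_\mu(X)$ and $E_\mu(X)$ are $p$-groups. If $p^\alpha X = 0$ for some $\alpha<\mu$ then $E_\mu(X) = 0$.

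\begin{definition}
A \emph{prehull} of a reduced group $X$ is a valuated group $P \supseteq X$ together with a decomposition $P/X = \bigoplus_{\mu \in \Lambda} E_\mu$ such that for all $\alpha$
\[
X \cap P(\alpha) = p^\alpha X \qquad \text{and} \qquad \pi(P(\alpha)) = E_{>\alpha}.
\]
Here $\pi\colon P \to P/X$ is the quotient map and $E_{>\alpha} = \bigoplus_{\mu>\alpha} E_\mu$.
\end{definition}
Note that $E_{>\alpha} = E_{>\alpha+1} = E_{>\alpha+\omega}$. In particular,
\begin{equation}
\label{eq:step}
P(\alpha) = p^\alpha X + P(\alpha+1).
\end{equation}
We have $\pi^{-1}(E_{>\alpha}) = X + P(\alpha)$, so the quotient map on $X$ extends to a homomorphism
\[
r_\alpha\colon \pi^{-1}(E_{>\alpha}) \to X/p^\alpha X \qquad \text{with kernel } P(\alpha).
\]
On $P_\mu = \pi^{-1}(E_\mu)$ the maps $r_\alpha$, for $\alpha<\mu$, combine to $j_\mu\colon P_\mu \to L_\mu(X)$. The kernel of $j_\mu$ is $P_\mu \cap P(\mu) = p^\mu X$. So $j_\mu$ induces an embedding $E_\mu \to E_\mu(X)$.
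\begin{definition}
\label{def:hull}
A \emph{hull} is a prehull in which every $j_\mu$ is surjective. In that case we identify $E_\mu$ with $E_\mu(X)$.
\end{definition}
If $P$ and $P'$ are hulls of $X$ and $X'$ then $P \oplus P'$ is a hull of $X \oplus X'$, because $L_\mu$ is additive.

\begin{lemma}
\label{lem:construct}
Suppose that for each $\mu$ we are given a group $X_\mu \supseteq X$ and a homomorphism $j_\mu\colon X_\mu \to L_\mu(X)$ that extends the canonical map and induces an isomorphism $X_\mu/X \cong E_\mu(X)$. Then the sum $P$ of the $X_\mu$, amalgamated over $X$, can be valuated so that it is a hull with these maps $j_\mu$. Such data always exist, so every reduced group has a hull.
\end{lemma}
\begin{proof}
We have $X_\mu = X$ for large $\mu$, so $P$ is a set, and $P/X = \bigoplus_\mu E_\mu(X)$. The $\alpha$-components of the $j_\mu$, for $\mu>\alpha$, agree on $X$. They therefore define $r_\alpha\colon \pi^{-1}(E_{>\alpha}) \to X/p^\alpha X$, and we set $P(\alpha) = \ker r_\alpha$. This is a descending chain from $P$ to $0$ that satisfies the two conditions for a prehull. If $y \in P(\alpha)$ then $r_{\alpha+1}(y)$ is defined and lies in $p^\alpha X/p^{\alpha+1}X$, so $py \in P(\alpha+1)$.

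Let $\lambda$ be a limit ordinal and suppose that $y \in P(\alpha)$ for all $\alpha<\lambda$. Then $\pi(y)$ has no components below $\lambda$. If $\lambda \notin \Lambda$ then $r_\lambda(y)$ is defined, and it is zero because it vanishes modulo each $p^\alpha X$. If $\lambda \in \Lambda$ then we can write $y = y_0+y_1$ with $y_0 \in X_\lambda$ and $y_1 \in P(\lambda)$. Now $j_\lambda(y_0) = 0$, so $y_0 \in p^\lambda X$. In both cases $y \in P(\lambda)$. So $P$ is a valuated group, and it is a hull by construction.

Finally, $L_\mu(X)$ is an extension of $X/p^\mu X$ with quotient $E_\mu(X)$. The map $\Ext(E_\mu(X), X) \to \Ext(E_\mu(X), X/p^\mu X)$ is surjective, and a preimage of this extension gives $X_\mu$ and $j_\mu$.
\end{proof}

\begin{lemma}
\label{lem:complete}
A prehull that satisfies Axiom 3 is a hull.
\end{lemma}
\begin{proof}
Represent an element of $L_\mu(X)$ by $(y_\alpha)_{\alpha<\mu}$ in $X$, and let $y \in P$ be as in Lemma \ref{lem:hill}(iii). Then $\pi(y) \in E_{>\alpha}$ for all $\alpha<\mu$, so $\pi(y) \in E_\mu \oplus E_{>\mu}$. After subtracting an element of $P(\mu)$ we have $y \in P_\mu$, and $j_\mu(y)$ is the given element.
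\end{proof}

\begin{lemma}
\label{lem:root}
Let $P$ be a prehull, let $e \in E_{>\alpha}$, and let $y \in P(\alpha+1)$ satisfy $\pi(y) = pe$. Then there is $x \in P(\alpha)$ with $px = y$ and $\pi(x) = e$.
\end{lemma}
\begin{proof}
Choose $x_0 \in P(\alpha)$ with $\pi(x_0) = e$. Then $y-px_0 \in X \cap P(\alpha+1) = p^{\alpha+1}X$, so it equals $px_1$ for some $x_1 \in p^\alpha X$. Take $x = x_0+x_1$.
\end{proof}

\section{\texorpdfstring{$A$}{A}-groups and Axiom 3}
\label{sec:main}

\begin{theorem}
\label{thm:main}
The following are equivalent for a reduced group $X$.
\begin{enumerate}
\item The group $X$ is a generalised $A$-group.
\item Some hull of $X$ satisfies Axiom 3.
\item Every hull of $X$ satisfies Axiom 3.
\end{enumerate}
Moreover, $X$ is an $A$-group if and only if these conditions hold and every $E_\mu(X)$ is simply presented.
\end{theorem}
\begin{proof}
Proposition \ref{prop:A-to-hull} gives (i) $\Rightarrow$ (ii), and shows that the groups $E_\mu(X)$ of an $A$-group are simply presented. Proposition \ref{prop:independent} gives (ii) $\Rightarrow$ (iii), and the converse holds because hulls exist.

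Assume (ii). Proposition \ref{prop:existence} gives a generalised $A$-group $A$ with the same Ulm invariants as $X$ and with $E_\mu(A) \cong E_\mu(X)$ for all $\mu$. It is an $A$-group if all $E_\mu(X)$ are simply presented. By Propositions \ref{prop:A-to-hull} and \ref{prop:uniqueness} we have $X \cong A$.
\end{proof}

\begin{corollary}
\label{cor:summands}
Every direct summand of an $A$-group is an $A$-group. The same holds for generalised $A$-groups.
\end{corollary}
\begin{proof}
Let $X \oplus X'$ be a generalised $A$-group, and let $P$ and $P'$ be any hulls of $X$ and $X'$. Then $P \oplus P'$ is a hull of $X \oplus X'$, so it satisfies Axiom 3 by Theorem \ref{thm:main}(iii). By Lemma \ref{lem:closure}(ii) so does $P$, and $X$ is a generalised $A$-group. If $X \oplus X'$ is an $A$-group then each $E_\mu(X)$ is a summand of the simply presented group $E_\mu(X \oplus X')$. So it is simply presented, and $X$ is an $A$-group.
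\end{proof}

\begin{remark}
By Proposition \ref{prop:uniqueness}, a generalised $A$-group is determined by its Ulm invariants and the groups $E_\mu(X)$. For $A$-groups this is the classification in \cite{HillA}. Propositions \ref{prop:uniqueness} and \ref{prop:existence} are versions of the uniqueness and existence theorems given there. The proof of the first is the usual back-and-forth for Ulm's theorem (see \cite{Walker}), carried out over a quotient as in \cite{HillA, HM}. We need both for groups that are not yet known to decompose, so we give full proofs.
\end{remark}

\begin{proposition}[(i) $\Rightarrow$ (ii) in Theorem \ref{thm:main}]
\label{prop:A-to-hull}
Let $H = \bigoplus_s H_s$, where $H_s \subseteq G_s$ is generalised $\mu_s$-elementary with quotient $V_s = G_s/H_s$. Then $H$ has a hull that satisfies Axiom 3, and
\[
E_\mu(H) \cong \bigoplus_{s \,:\, \mu_s = \mu} p^\mu V_s.
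\]
\end{proposition}
\begin{proof}
Fix $s$ and drop it from the notation. Let $P$ be the kernel of $G \to V \to V/p^\mu V$, valuated by heights in $G$. This map sends $p^\alpha G$ onto $p^\alpha(V/p^\mu V)$ for every $\alpha$, so $P$ satisfies Axiom 3 by Lemma \ref{lem:closure}(iii). We have $P/H = p^\mu V$. For $\alpha<\mu$ the group $p^\alpha G$ maps onto $p^\alpha V \supseteq p^\mu V$, so $P(\alpha)$ maps onto $P/H$. Also $P(\mu) = 0$ and $H$ is isotype. So $P$ is a prehull of $H$, with its whole quotient placed at the index $\mu$.

The direct sum of these prehulls over all $s$ is a prehull of $\bigoplus_s H_s$ that satisfies Axiom 3. It is a hull by Lemma \ref{lem:complete}.
\end{proof}

Two hulls of the same group need not come with any map between them. They can still be compared one ordinal $\mu$ at a time, and this is enough to transfer nice subgroups.
\begin{proposition}[(ii) $\Rightarrow$ (iii) in Theorem \ref{thm:main}]
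\label{prop:independent}
Let $P$ and $P'$ be hulls of $X$. If $P$ satisfies Axiom 3 then so does $P'$.
\end{proposition}
\begin{proof}
We use primes for the maps belonging to $P'$, and write $E_\mu = E_\mu(X)$. Consider the groups
\[
Z_\mu = \{(y,y') \in P_\mu \times P'_\mu : j_\mu(y) = j'_\mu(y')\}.
\]
Both projections of $Z_\mu$ are surjective, since $P$ and $P'$ are hulls. For $(y,y') \in Z_\mu$ we have $\pi(y) = \pi'(y')$, and $r_\alpha(y) = r'_\alpha(y')$ for all $\alpha<\mu$. Call $(N,N')$ \emph{matched} if $N \in \N(P)$, $N'$ is a subgroup of $P'$, and:
\begin{enumerate}[label=(M\arabic*)]
\item $N \cap X = N' \cap X$;
\item $\pi(N) = \pi'(N') = \bigoplus_\mu D_\mu$ for subgroups $D_\mu \subseteq E_\mu$;
\item every element of $D_\mu$ is $\pi(z)$ for some $(z,z') \in Z_\mu \cap (N \times N')$.
\end{enumerate}

\textbf{If $(N,N')$ is matched then $N'$ is nice.} Let $y' \in P'$. After subtracting an element of $N'$ we may assume that no non-zero component of $\pi'(y')$ lies in the corresponding $D_\mu$. Let $F$ be the support of $\pi'(y')$. We can write
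\[
y' = x + \sum_{\mu \in F} y'_\mu \qquad \text{and set} \qquad y = x + \sum_{\mu \in F} y_\mu,
\]
where $x \in X$ and $(y_\mu,y'_\mu) \in Z_\mu$. Say that $z \in N$ and $z' \in N'$ \emph{correspond} if
\[
z = x_0 + \sum_{\mu \in F_0} z_\mu \qquad \text{and} \qquad z' = x_0 + \sum_{\mu \in F_0} z'_\mu,
\]
where $F_0$ is the support of $\pi(z)$, $x_0 \in N \cap X$, and $(z_\mu,z'_\mu) \in Z_\mu \cap (N \times N')$. By (M1)--(M3), every element of $N$ corresponds to an element of $N'$ and vice versa.

Suppose that $z$ and $z'$ correspond. By our assumption on $y'$ no cancellation occurs, so $\pi(y+z) = \pi'(y'+z')$ has support exactly $F \cup F_0$. Let $\alpha$ be any ordinal. If $F \cup F_0$ contains an ordinal $\leq \alpha$ then $y+z \notin P(\alpha)$ and $y'+z' \notin P'(\alpha)$. Otherwise $r_\alpha$ and $r'_\alpha$ are defined on all the terms above, and $r_\alpha(y+z) = r'_\alpha(y'+z')$. In both cases $y+z \in P(\alpha)$ if and only if $y'+z' \in P'(\alpha)$. Hence $|y+z| = |y'+z'|$. So the same values occur in $y+N$ as in $y'+N'$. As $N$ is nice, there is a largest one.

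\textbf{Matched pairs can be enlarged countably.} Let $(N,N')$ be matched, write $D = \pi(N)$, and let $y' \in P'$. We build increasing sequences $N_k \in \N(P)$ and $N'_k \subseteq P'$, with $N_k/N$ and $N'_k/N'$ countable. Start with $N_0 = N$ and $N'_0 = N' + \langle y' \rangle$. At stage $k$ choose a countable set $C_k \subseteq \bigcup_\mu E_\mu$ such that
\[
\pi(N_k) + \pi'(N'_k) \subseteq D + \langle C_k \rangle.
\]
For each $c \in C_k \cap E_\mu$ choose $(z_c,z'_c) \in Z_\mu$ with $\pi(z_c) = c$. The groups $N_k \cap X$ and $N'_k \cap X$ are both countable modulo $N \cap X = N' \cap X$. So we can let $N_{k+1} \in \N(P)$ be a countable extension of $N_k$ that contains $N'_k \cap X$ and all $z_c$, and set
\[
N'_{k+1} = N'_k + (N_k \cap X) + \langle z'_c : c \in C_k \rangle.
\]
The pair of unions satisfies (M1). Both unions have image $D + \langle \bigcup_k C_k \rangle$, which gives (M2). Condition (M3) holds for generators, and hence in general because $Z_\mu$ is a group.

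The pair $(0,0)$ is matched, and so is the union of any chain of matched pairs. We thus obtain a smooth chain of nice subgroups from $0$ to $P'$ with countable factors.
\end{proof}

\begin{proposition}[Uniqueness, for (ii) $\Rightarrow$ (i) in Theorem \ref{thm:main}]
\label{prop:uniqueness}
Let $X$ and $X'$ have hulls $P$ and $P'$ that satisfy Axiom 3. If $u_\alpha(X) = u_\alpha(X')$ for all $\alpha$ and $E_\mu(X) \cong E_\mu(X')$ for all $\mu$, then $X \cong X'$.
\end{proposition}
\begin{proof}
Fix isomorphisms $\upsilon_\alpha\colon U_\alpha(X) \to U_\alpha(X')$, and let $\theta\colon P/X \to P'/X'$ be a direct sum of isomorphisms $E_\mu(X) \to E_\mu(X')$. Write
\[
P^*(\alpha) = \{x \in P(\alpha) : px \in P(\alpha+2)\}.
\]
Every $x \in P^*(\alpha)$ is congruent modulo $P(\alpha+1)$ to an element of $p^\alpha X[p]$. Indeed, by \eqref{eq:step} we may assume that $x \in p^\alpha X$. Then $px \in p^{\alpha+2}X$, and we subtract an element of $p^{\alpha+1}X$ with the same $p$-multiple. This defines a homomorphism $x \mapsto [x]_\alpha$ from $P^*(\alpha)$ onto $U_\alpha(X)$, with kernel $P(\alpha+1)$. We use the same notation in $P'$.

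Call an isomorphism $f\colon N \to N'$ between subgroups of $P$ and $P'$ \emph{admissible} if it preserves values, $\pi' f = \theta\pi$ on $N$, and $[f(z)]_\alpha = \upsilon_\alpha[z]_\alpha$ for all $\alpha$ and $z \in N \cap P^*(\alpha)$. This notion is symmetric in $P$ and $P'$.

\textbf{One step.} Let $f\colon N \to N'$ be admissible with $N$ nice, and let $x \notin N$ with $px \in N$. We extend $f$ to $N+\langle x \rangle$. We may assume that $x$ is proper over $N$, say $|x| = \alpha$. We may also assume that $x \in P^*(\alpha)$ if $x+N$ meets $P^*(\alpha)$.

If $x \notin P^*(\alpha)$, use Lemma \ref{lem:root} to find $x' \in P'(\alpha)$ with
\begin{equation}
\label{eq:xprime}
px' = f(px) \qquad \text{and} \qquad \pi'(x') = \theta\pi(x).
\end{equation}
If $x \in P^*(\alpha)$, use the same lemma to find a solution of \eqref{eq:xprime} in $P'(\alpha+1)$, and add to it a representative in $p^\alpha X'[p]$ of $\upsilon_\alpha[x]_\alpha$. The result $x' \in P'(\alpha)$ satisfies \eqref{eq:xprime} and $[x']_\alpha = \upsilon_\alpha[x]_\alpha$.

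We claim that $x'$ is proper over $N'$, of value $\alpha$. If not, then $x'+f(z) \in P'(\alpha+1)$ for some $z \in N$. So $z \in P(\alpha)$ and $f(p(x+z)) = p(x'+f(z)) \in P'(\alpha+2)$, which shows that $x+z \in P^*(\alpha)$. By the choice of $x$, both $x$ and $z$ lie in $P^*(\alpha)$. Hence $\upsilon_\alpha[x+z]_\alpha = [x'+f(z)]_\alpha = 0$. So $x+z \in P(\alpha+1)$, contradicting that $x$ is proper.

By \eqref{eq:proper} and \eqref{eq:xprime}, setting $f(x) = x'$ gives a value-preserving isomorphism $N+\langle x \rangle \to N'+\langle x' \rangle$ with $\pi' f = \theta\pi$. For the last condition, let $y = z+kx \in P^*(\beta)$ with $z \in N$ and $p \nmid k$. Then $\beta \leq \alpha$. If $\beta<\alpha$ then $z \in P^*(\beta)$, $[y]_\beta = [z]_\beta$ and $[f(y)]_\beta = [f(z)]_\beta$. If $\beta = \alpha$ then $x+N$ meets $P^*(\alpha)$, so $x,z \in P^*(\alpha)$, and the condition holds for both of them. So the extension is admissible.

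\textbf{Back and forth.} By Zorn's lemma there is an admissible $f\colon N \to N'$ that is maximal subject to $N \in \N(P)$ and $N' \in \N(P')$. Let $x \in P$. In finitely many steps we extend $f$ to a member of $\N(P)$ that contains $x$ and is finite over $N$. The new range is finite over $N'$, hence nice. So we can extend the inverse in the same way to a member of $\N(P')$ that is finite over $N'$, and so on. After $\omega$ rounds the domain is in $\N(P)$ and the range is in $\N(P')$. By maximality $x \in N$. Hence $N = P$, and by symmetry $N' = P'$. As $\pi' f = \theta\pi$, the isomorphism $f$ maps $X$ onto $X'$.
\end{proof}

To realise the invariants of $X$ by a direct sum of elementary groups, we have to know that there are enough Ulm invariants to share between the summands.
\begin{lemma}
\label{lem:count}
Let $P$ be a hull of $X$ that satisfies Axiom 3. Let $\lambda$ be zero or a limit ordinal, with $p^{\lambda+\omega}X \neq 0$. Then
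\[
\kappa_\lambda = \min_{n<\omega} \sum_{n \leq m < \omega} u_{\lambda+m}(X)
\]
is infinite, and $P(\lambda+\omega)$ has cardinality at most $\kappa_\lambda$.
\end{lemma}
\begin{proof}
Let the minimum be attained at $n$, write $\alpha = \lambda+n$, and let $B$ be a basic subgroup of $p^\alpha X$. It is a direct sum of $\kappa_\lambda$ cyclic groups. As $p^\alpha X$ is reduced and unbounded, $\kappa_\lambda$ is infinite. Choose $N \in \N(P)$ of cardinality $\kappa_\lambda$ with $B \subseteq N$.

We show by induction on $\beta \geq \alpha$ that $P(\alpha) \subseteq N+P(\beta)$. For large $\beta$ this gives $P(\alpha) \subseteq N$, as required. At limit stages we use that $N$ is nice. At a successor stage it suffices, by \eqref{eq:step}, to show that $p^\beta X \subseteq N+P(\beta+1)$. For $\beta = \alpha$ this holds because $p^\alpha X = B+p^{\alpha+1}X$. For $\beta>\alpha$ the induction hypothesis gives $p^\beta X \subseteq pP(\alpha) \subseteq N+P(\beta+1)$.
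\end{proof}

\begin{lemma}
\label{lem:elongation}
For every group $E$ and every $\mu$ there is a group $V$ such that:
\begin{enumerate}
\item $p^\mu V \cong E$, and $W = V/p^\mu V$ is totally projective;
\item $|p^\alpha V| \leq |E| \cdot |[\alpha,\mu)|$ for all $\alpha<\mu$, where the bars denote cardinality;
\item some homomorphism $h\colon W \to V$ induces isomorphisms $U_\alpha(W) \to U_\alpha(V)$ for all $\alpha<\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the direct sum of one copy of $\Pi_{\mu+n}$ for each non-zero $e \in E$, where $p^n$ is the order of $e$. There is a surjection $p^\mu C \to E$, and we let $V$ be the quotient of $C$ by its kernel. This kernel lies in $p^\mu C$, so $p^\alpha C$ maps onto $p^\alpha V$ for $\alpha \leq \mu$, and (i) follows. Induction on $\sigma$ with Fact \ref{fact:tp}(iii) gives $|p^\alpha\Pi_\sigma| \leq |[\alpha,\sigma)|+\aleph_0$, and (ii) follows.

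Let $q\colon V \to W$ be the quotient map. For $\alpha \leq \mu$ we have $q^{-1}(p^\alpha W) = p^\alpha V$. As $p^\mu V \subseteq p^{\alpha+2}V$ for $\alpha<\mu$, the map $q$ induces isomorphisms on $U_\alpha$ for these $\alpha$. So for (iii) it suffices to find $h$ such that
\[
|qh(w)-w| > |w| \qquad \text{for all } w \neq 0.
\]
We construct $h$ along a nice composition series of $W$. Let the next proper element $w$ have height $\alpha$, and choose $v \in p^\alpha V$ with $q(v) = w$. Then $q(h(pw)-pv) = qh(pw)-pw \in p^{\alpha+2}W$. So $h(pw)-pv = pv'$ for some $v' \in p^{\alpha+1}V$, and we set $h(w) = v+v'$. The displayed inequality persists by \eqref{eq:proper}.
\end{proof}

\begin{proposition}[Existence, for (ii) $\Rightarrow$ (i) in Theorem \ref{thm:main}]
\label{prop:existence}
Let $X$ have a hull $P$ that satisfies Axiom 3. Then there is a generalised $A$-group $A$ with $u_\alpha(A) = u_\alpha(X)$ for all $\alpha$ and $E_\mu(A) \cong E_\mu(X)$ for all $\mu$. If every $E_\mu(X)$ is simply presented then $A$ is an $A$-group.
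\end{proposition}
\begin{proof}
Write $u_\alpha = u_\alpha(X)$ and $S = \{\mu : E_\mu(X) \neq 0\}$. For $\mu \in S$ let $V_\mu$, $W_\mu$ and $h_\mu$ be given by Lemma \ref{lem:elongation} for $E = E_\mu(X)$. Let $J$ be the set of triples $(\mu,\alpha,y)$ with $\mu \in S$, $\alpha<\mu$ and $y \in p^\alpha V_\mu[p]$.

\textbf{Sharing out the Ulm invariants.} Let $\lambda$ be zero or a limit ordinal, and let $J_\lambda$ be the set of triples with $\alpha \geq \lambda$. Call $\lambda$ \emph{inner} if $p^{\lambda+\omega}X \neq 0$. For $\mu \in S$ we have $p^\beta X \neq 0$ for all $\beta<\mu$, so $X$ has elements of every height below $\mu$. In particular, $J_\lambda$ is empty unless $\lambda$ is inner.

Let $\lambda$ be inner. By Lemma \ref{lem:count}, $\kappa_\lambda$ bounds the cardinalities of $p^{\lambda+\omega}X$ and of $E_{>\lambda} = \pi(P(\lambda+\omega))$. Hence it bounds the number of $\mu \in S$ above $\lambda$ and, for each of these, the cardinalities of $[\lambda,\mu)$ and $p^\lambda V_\mu$. So
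\begin{equation}
\label{eq:bounds}
|J_\lambda| \leq \kappa_\lambda \qquad \text{and} \qquad \sum_{\beta \geq \lambda+\omega} u_\beta \leq \kappa_\lambda.
\end{equation}
On the interval $[\lambda,\lambda+\omega)$ we can therefore write
\[
u = u^* + \sum_{j \in J_\lambda} u^j,
\]
in such a way that $\sum_{n \leq m<\omega} u^j_{\lambda+m} \geq \kappa_\lambda$ for all $n<\omega$ and $j \in J_\lambda \cup \{*\}$. To see this, take disjoint sets $I_m$ of cardinality $u_{\lambda+m}$. Enumerate $(J_\lambda \cup \{*\}) \times \omega \times \kappa_\lambda$ in order type $\kappa_\lambda$. At the stage $(j,n,\xi)$ assign to $j$ an unused element of $\bigcup_{m \geq n} I_m$, and at the end assign all remaining elements to $*$.

Do this for every inner $\lambda$. Wherever they are not yet defined, set $u^j_\beta = 0$ for $j \in J$ and $u^*_\beta = u_\beta$. By \eqref{eq:bounds} all these functions satisfy the condition in Fact \ref{fact:tp}(iv). So they are the Ulm invariants of totally projective groups $T_j$ and $T_*$, and $T_* \oplus \bigoplus_{j \in J} T_j$ has the same Ulm invariants as $X$. For $j = (\mu,\alpha,y)$ the group $T_j$ has length $\alpha+\omega<\mu$. It contains an element $t_j$ of order $p$ whose height $\sigma_j$ lies in $[\alpha,\alpha+\omega)$.

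\textbf{The elementary summands.} Fix $\mu \in S$ and write $V$, $W$, $h$ for $V_\mu$, $W_\mu$, $h_\mu$. Since $h$ is surjective on $U_\beta$ for $\beta<\mu$, we have $p^\beta V[p] = h(p^\beta W[p]) + p^{\beta+1}V[p]$. Let $j = (\mu,\alpha,y) \in J$. Applying this finitely many times, we find $y_j \in p^{\sigma_j}V[p]$ with $y-y_j \in h(p^\alpha W[p])$. By Lemma \ref{lem:maps}(i) there is $g_j\colon T_j \to V$ with $g_j(t_j) = y_j$.

Let $T_\mu$ be the direct sum of the $T_j$ over the triples with first entry $\mu$. The group $G_\mu = W \oplus T_\mu$ is totally projective of length at most $\mu$. The maps $h$ and $g_j$ define $\varphi\colon G_\mu \to V$, which by construction satisfies $\varphi(p^\alpha G_\mu[p]) = p^\alpha V[p]$ for all $\alpha<\mu$. By Lemma \ref{lem:socle}, $H_\mu = \ker\varphi$ is a generalised $\mu$-elementary group with quotient $V$, and for $\alpha<\mu$ the space $U_\alpha(H_\mu)$ is the kernel of
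\[
U_\alpha(W) \oplus U_\alpha(T_\mu) \to U_\alpha(V).
\]
This map is an isomorphism on the first summand, so $u_\alpha(H_\mu) = u_\alpha(T_\mu)$. For $\alpha \geq \mu$ both sides are zero.

Now $A = T_* \oplus \bigoplus_{\mu \in S} H_\mu$ has the same Ulm invariants as $X$, and $E_\mu(A) \cong E_\mu(X)$ for all $\mu$ by Proposition \ref{prop:A-to-hull}. If $E_\mu(X)$ is simply presented then so is $V_\mu$, and $H_\mu$ is a $\mu$-elementary $A$-group.
\end{proof}

\section{\texorpdfstring{$A$}{A}-groups as relative projectives}
\label{sec:projective}

\begin{definition}
A balanced epimorphism $B \to C$ of reduced groups is \emph{$A$-balanced} if, for every $\mu$, every homomorphism from a simply presented group to $E_\mu(C)$ lifts along $E_\mu(B) \to E_\mu(C)$.
\end{definition}

\begin{theorem}
\label{thm:projective}
Every reduced group is the image of an $A$-group under an $A$-balanced epimorphism. Moreover, the following are equivalent for a reduced group $X$.
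\begin{enumerate}
\item The group $X$ is an $A$-group.
\item Every homomorphism $X \to C$ lifts along every $A$-balanced epimorphism $B \to C$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof uses Lemmas \ref{lem:realise} and \ref{lem:null} below.

Let $C$ be reduced. For each $\mu$ with $E_\mu(C) \neq 0$, split $E_\mu(C)$ into its divisible part and a reduced part. Let $F_\mu$ be the direct sum of the divisible part and a totally projective group that has a balanced epimorphism onto the reduced part. By Lemma \ref{lem:maps}(iii), every homomorphism from a simply presented group to $E_\mu(C)$ factors through the resulting map $F_\mu \to E_\mu(C)$. By Lemmas \ref{lem:elongation}(i), \ref{lem:maps}(ii) and \ref{lem:socle}, together with Proposition \ref{prop:A-to-hull}, there is a $\mu$-elementary $A$-group $H_\mu$ with $E_\mu(H_\mu) \cong F_\mu$. Lemma \ref{lem:realise} gives a homomorphism $H_\mu \to C$ that induces $F_\mu \to E_\mu(C)$. Take also a balanced epimorphism $T \to C$ with $T$ totally projective. Then $T \oplus \bigoplus_\mu H_\mu \to C$ is $A$-balanced.

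If $X$ satisfies (ii) then such an epimorphism onto $X$ splits. So $X$ is an $A$-group by Corollary \ref{cor:summands}.

Conversely, let $X$ be an $A$-group, let $f\colon X \to C$, and let $\beta\colon B \to C$ be $A$-balanced. As $E_\mu(X)$ is simply presented, $E_\mu(f)$ lifts to some $\theta_\mu\colon E_\mu(X) \to E_\mu(B)$. By Lemma \ref{lem:realise} there is $g\colon X \to B$ that induces all the $\theta_\mu$. Then $E_\mu(f-\beta g) = 0$ for all $\mu$. So $f-\beta g$ lifts along $\beta$ by Lemma \ref{lem:null}, and hence so does $f$.
\end{proof}

\begin{lemma}
\label{lem:realise}
Let $X$ be a generalised $A$-group and let $Y$ be reduced. Every family of homomorphisms $\theta_\mu\colon E_\mu(X) \to E_\mu(Y)$ is induced by a homomorphism $X \to Y$.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be hulls of $X$ and $Y$, and write $\theta = \bigoplus_\mu \theta_\mu$. Along a nice composition series of $P$ we construct a morphism $f\colon P \to Q$ with $\pi f = \theta\pi$. If the next proper element $x$ has value $\alpha$, then Lemma \ref{lem:root} gives $x' \in Q(\alpha)$ with $px' = f(px)$ and $\pi(x') = \theta\pi(x)$, as needed. Now $f(X) \subseteq Y$. As $f$ is a morphism it commutes with the maps $r_\alpha$, hence with the maps $j_\mu$. So its restriction to $X$ induces $\theta_\mu$ on $E_\mu(X)$.
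\end{proof}

\begin{lemma}
\label{lem:null}
Let $X$ be a generalised $A$-group, let $C$ be reduced, and let $f\colon X \to C$ satisfy $E_\mu(f) = 0$ for all $\mu$. Then $f$ lifts along every balanced epimorphism onto $C$.
\end{lemma}
\begin{proof}
Take a balanced epimorphism $t\colon T \to C$ with $T$ totally projective. Write $Y = X \oplus T$ and $g = (f,t)\colon Y \to C$. Then $Y$ is a generalised $A$-group and $g(p^\mu Y) = p^\mu C$ for all $\mu$. Also $E_\mu(g) = 0$, because $E_\mu(T) = 0$ by Proposition \ref{prop:A-to-hull}. We construct a hull of $Y$ to which $g$ extends.

The map $L_\mu(g)$ takes values in $C/p^\mu C \subseteq L_\mu(C)$. Form the pullback
\[
M_\mu = \{(l,c) \in L_\mu(Y) \times C : L_\mu(g)(l) = c+p^\mu C\}.
\]
The first projection induces a surjection $M_\mu \to E_\mu(Y)$. Since $g(p^\mu Y) = p^\mu C$, its kernel is the image of the natural map $Y \to M_\mu$. As in Lemma \ref{lem:construct}, right exactness of $\Ext(E_\mu(Y),-)$ gives a group $Y_\mu \supseteq Y$ and an extension $Y_\mu \to M_\mu$ of this map that induces $Y_\mu/Y \cong E_\mu(Y)$.

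The first coordinates $Y_\mu \to L_\mu(Y)$ define a hull $Q$ of $Y$, by Lemma \ref{lem:construct}. The second coordinates define an extension $\bar g\colon Q \to C$ of $g$. On $Y$, and on each $Y_\mu$ with $\mu>\alpha$, the reduction of $\bar g$ modulo $p^\alpha C$ is the composite of $r_\alpha$ with the map $Y/p^\alpha Y \to C/p^\alpha C$ induced by $g$. These groups generate the domain of $r_\alpha$, so $\bar g(Q(\alpha)) \subseteq p^\alpha C$. Thus $\bar g$ is a morphism. By Theorem \ref{thm:main}(iii) the hull $Q$ satisfies Axiom 3. So $\bar g$ lifts by Lemma \ref{lem:maps}(iii), and we restrict the lift to $X$.
\end{proof}

\end{document}
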